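# Black solitons in the resonant nonlinear Schrödinger equation: a sharp stability threshold and the suppression of snaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the black solitons of the defocusing resonant nonlinear Schrödinger (RNLS) equation for every integer power nonlinearity and every coefficient $\delta<1$ of the de Broglie potential. These waves exist with any phase jump $\alpha\in(-\pi,\pi]$. We prove that on the line they are orbitally stable if and only if $|\alpha|\ge\pi\sqrt{1-\delta}$. In particular the tanh soliton, previously found to be stable numerically for $0<\delta<1$, is nonlinearly stable for $0\le\delta<1$ and unstable for every $\delta<0$. Above the threshold the planar soliton is also transversely stable, in any dimension and for any transverse periods. Thus an arbitrarily small $\delta>0$ removes the snake instability. Nearby smooth solutions can develop zeros in arbitrarily short times, so stability is proved in a class of dissipative weak solutions, which we construct globally for all data of finite energy.

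**Keywords:** resonant NLS equation; black solitons; orbital stability; transverse stability.

## 1. Introduction

Dispersion and a defocusing nonlinearity together support dark solitons, which are dips in a uniform background. Their prototype is the black soliton of the nonlinear Schrödinger (NLS) equation, whose density vanishes at one point and whose phase jumps there by $\pi$. In one dimension it is orbitally and asymptotically stable for the cubic equation [1,2,3], and a slope criterion governs general nonlinearities [4]. Extended uniformly in a second direction, it suffers the snake instability when the transverse period is large [5,6], and it minimizes the energy at fixed momentum only for small periods [7]. Snaking can be removed by an external barrier [8] and weakened by a nonlocal response [9].

Here we consider the resonant NLS (RNLS) equation, a model for waves in cold collisionless plasmas [10,11]. With a defocusing power $n\in\mathbb N$, and with the background scaled to one and its phase rotation removed, it reads

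$$i\Psi_t+\Delta\Psi+(1-|\Psi|^{2n})\Psi=\delta\,\frac{\Delta|\Psi|}{|\Psi|}\,\Psi .\tag{1}$$

Throughout, $\delta<1$ and $k=\sqrt{1-\delta}$.

Williams, Tsitoura, Horikis and Kevrekidis [12] computed the linearization spectrum of the one-dimensional cubic black soliton of Eq. (1) for $0<\delta<1$. They found it stable, confirmed this by simulations, and proposed higher dimensions as the next problem. We know of no proof of their observation. The usual reduction of Eq. (1) to the NLS equation fails at zeros of $\Psi$. The closest rigorous result is due to Le Quiniou [13]. It gives orbital stability in one dimension, under a slope condition and during the lifespan of a strong solution, for quasilinear terms $\Psi f'(|\Psi|^2)\partial_x^2f(|\Psi|^2)$ with smooth $f$. Equation (1) has $f(s)=\sqrt s$, which is singular exactly at the center of the soliton.

We show that this singularity decides the outcome. Theorem 1 provides global solutions that may vanish. Theorem 2, our main result, gives the sharp stability threshold $|\alpha|=k\pi$ for the phase jump, and transverse stability above it for all periods. The mechanism is that, for $\delta>0$, the least energy at fixed momentum is constant on a whole interval of momenta.

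## 2. Properties

We work on $\Omega=\mathbb R\times\mathbb T$ with coordinates $(x,y)$. Here $\mathbb T$ is a flat torus of dimension $d-1$ with arbitrary periods and measure normalized to one; it is a point when $d=1$. We write $\langle a,b\rangle=\operatorname{Re}\bar ab$, and $\|\cdot\|$ for the $L^2$ norm. Set

$$W(s)=\frac{s^{n+1}-1}{n+1}-(s-1)=(1-s)^2h(s),\qquad h(s)=\sum_{l=0}^{n-1}\frac{n-l}{n+1}\,s^l,$$

$$w(r)=(1-r^2)\sqrt{h(r^2)},\qquad \sigma(r)=r\sqrt{h(r^2)},\qquad w_0=w(0).$$

Then $w(r)^2=W(r^2)$. On $[0,\infty)$, $w$ is strictly decreasing and $\sigma$ is strictly increasing.

Wherever $\Psi=\rho e^{i\theta}$ does not vanish, the Madelung transformation $u=\rho e^{i\theta/k}$ turns Eq. (1) into the NLS equation [11,12]

$$iu_t+k\Delta u=k^{-1}W'(|u|^2)u.\tag{2}$$

The gradient energy $k^2|\nabla\rho|^2+\rho^2|\nabla\theta|^2$ is that of a map into a cone of total angle $2\pi/k$. This picture comes from Ericksen's model of nematics [14,15], where plane defects occur for $k<1$ [16]. A path through the tip is shortest exactly when it leaves an angle of at least $\pi$ on both sides. This is the geometric origin of our threshold.

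### 2.1. Black solitons and integrals of motion

Let $\phi$ be the odd solution of $k\phi'=w(|\phi|)$, so that $\phi=\tanh(x/(k\sqrt2))$ for $n=1$. The black solitons are

$$\Phi_\alpha(x)=|\phi(x)|\,e^{i\alpha\operatorname{sgn}(x)/2},\qquad-\pi<\alpha\le\pi.$$

The soliton of Ref. [12] is $\Phi_\pi=i\phi$, up to a constant phase. Define

$$\rho=|\Psi|,\qquad J=\langle i\Psi,\nabla\Psi\rangle,\qquad Q_{ab}=\langle\partial_a\Psi,\partial_b\Psi\rangle-\delta\,\partial_a\rho\,\partial_b\rho .$$

The gradient of $\Psi$ vanishes almost everywhere on $\{\Psi=0\}$. Elsewhere $\operatorname{tr}Q=k^2|\nabla\rho|^2+|J|^2/\rho^2$, which is comparable to $|\nabla\Psi|^2$. The energy is

$$E(\Psi)=\int_\Omega\operatorname{tr}Q+W(\rho^2),\qquad E(\Phi_\alpha)=E_0:=4k\int_0^1w\,dr .$$

On $\mathcal X=\{\Psi\in H^1_{\rm loc}:E(\Psi)<\infty\}$ we use the distance

$$\mathsf d(\Psi,\Phi)=\|\nabla(\Psi-\Phi)\|+\|w(|\Psi|)-w(|\Phi|)\|+\|\Psi-\Phi\|_{L^2(|x|<1)}.$$

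The second integral of motion is the untwisted momentum, introduced in Ref. [1] on the line and in Ref. [7] on a cylinder. For $u(x)$ of finite energy,

$$p(u)=\lim_{R\to\infty}\Big(\arg u(R)-\arg u(-R)-\int_{-R}^RJ\,dx\Big)\in\mathbb R/2\pi\mathbb Z .$$

If $u=\rho e^{i\theta}$ has no zero, then $p=\int(1-\rho^2)\theta'dx$. We write $[p]$ for the distance from $p$ to $2\pi\mathbb Z$.

Let $\chi_R=\chi(x/R)$, where $\chi$ is a smooth cutoff equal to one near the origin. If $\Psi_1,\Psi_2\in\mathcal X$ differ by an $L^2$ function, integration by parts gives

$$\omega(\Psi_1,\Psi_2):=\int_\Omega\langle i(\Psi_2-\Psi_1),\partial_x(\Psi_1+\Psi_2)\rangle=\lim_{R\to\infty}\int_\Omega\chi_R\big(J_1(\Psi_2)-J_1(\Psi_1)\big).\tag{3}$$

Hence $\omega$ is additive along chains, and $p(u_2)=p(u_1)-\omega(u_1,u_2)$ on the line. For $\Psi\in\mathcal X$ put $U=\int_{\mathbb T}\Psi\,dy$. Poincaré's inequality gives $\|\Psi-U\|\le C\|\nabla_y\Psi\|$, so $U$ has finite energy. We define $P(\Psi)=p(U)-\omega(U,\Psi)$. Then $P(\Phi_\alpha)=\alpha$, and additivity gives

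$$P(\Psi_2)-P(\Psi_1)=-\omega(\Psi_1,\Psi_2).\tag{4}$$

**Lemma 1.** *If $\mathsf d(\Psi_j,\Phi_\alpha)\to0$, then $E(\Psi_j)\to E_0$ and $P(\Psi_j)\to\alpha$.*

*Proof.* The first claim follows from $\nabla\rho=\langle\Psi/\rho,\nabla\Psi\rangle$ and dominated convergence along subsequences. For the second, $\omega(U_j,\Psi_j)\to0$ and $U_j\to\Phi_\alpha$ in $H^1_{\rm loc}$. Moreover $1-|U_j|$ is bounded in $L^2$, and $\|U_j'\|_{L^2(|x|>R)}$ is uniformly small for large $R$. So $\frac12\le|U_j|\le2$ for $|x|>R$, and this region contributes at most $C\|U_j'\|_{L^2(|x|>R)}$ to $p(U_j)$. ∎

**Lemma 2.** *Let $\Psi_j\to\Psi$ in $L^2_{\rm loc}$, in space or space-time, with $\nabla\Psi_j$ bounded in $L^2_{\rm loc}$. Let $B_j(z)$ be nonnegative quadratic forms on $\mathbb C^d$. Suppose that for $|z|\ge\eta_j$, where $\eta_j\to0$, they agree with a form $B(z)$ continuous in $z\ne0$. Then for every continuous $\zeta\ge0$,*

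$$\liminf\int\zeta\,B_j(\Psi_j)[\nabla\Psi_j]\ge\int_{\Psi\ne0}\zeta\,B(\Psi)[\nabla\Psi].$$

*Proof.* Take $b\in C_c(\mathbb C\setminus\{0\})$ with $0\le b\le1$. Then $B_j\ge b^2B$ for large $j$, and $b(\Psi_j)B(\Psi_j)^{1/2}\nabla\Psi_j$ converges weakly in $L^2_{\rm loc}$ to the same expression in $\Psi$. Use weak lower semicontinuity of the norm and let $b\uparrow1$. ∎

Together with Fatou's lemma, this shows that $E$ is lower semicontinuous.

### 2.2. Solutions with vacuum

Away from zeros, Eq. (1) says that $\int\langle i\Psi_t,\varphi\rangle=\mathcal B(\Psi;\varphi)$, where

$$\mathcal B(\Psi;\varphi)=\int_\Omega\langle\nabla\Psi,\nabla\varphi\rangle-\delta\,\nabla\rho\cdot\nabla\langle\Psi/\rho,\varphi\rangle+W'(\rho^2)\langle\Psi,\varphi\rangle .$$

For a real function $F$ on $\mathbb C$, let $F'$ be its gradient, viewed as a complex number. Put $\Pi(s)=sW'(s)-W(s)$. Following the use of defect measures in fluid dynamics [17], we call $\Psi\in C([0,T);L^2_{\rm loc})$, with values in $\mathcal X$, a **solution** if there is a measure $\mu\ge0$ on $(0,T)\times\Omega$ with the following properties.

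**(C1)** For every real $F\in C_c^\infty(\mathbb C\setminus\{0\})$ there is $C_F$ such that, for all real test functions $\zeta$,

$$\Big|\int\Big(\int_\Omega\zeta_tF(\Psi)+\mathcal B\big(\Psi;i\zeta F'(\Psi)\big)\Big)dt\Big|\le C_F\int|\zeta|\,d\mu .$$

**(C2)** For some matrix measure $\mathcal R$ with $|\mathcal R|\le C\mu$,

$$\partial_t\rho^2+2\operatorname{div}J=0,\qquad \partial_tJ+\operatorname{div}(2Q+\mathcal R)+\nabla\big(\Pi(\rho^2)-\tfrac{k^2}2\Delta\rho^2\big)=0 .$$

**(C3)** For every bounded interval $I$, $\ \int_IE(\Psi(t))\,dt+\mu(I\times\Omega)\le|I|\,E(\Psi(0))$.

Thus any defect is paid for by lost energy, and $\mu=0$ when energy is conserved. Smooth, energy-conserving solutions without zeros belong to this class. So does every $\Phi_\alpha$, since $2k^2\phi'^2+\Pi(\phi^2)-\frac{k^2}2(\phi^2)''=0$.

**Theorem 1.** *For all $\delta<1$, $n\ge1$, $d\ge1$ and $\Psi_0\in\mathcal X$, there is a solution on $[0,\infty)$ with $\Psi(0)=\Psi_0$. If $d=1$, it is continuous and satisfies (C1) with $C_F=0$. In particular it then solves Eq. (1) exactly, in the sense of distributions, on the open set $\{\Psi\ne0\}$.*

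The proof is in the Appendix. The stability analysis needs only the following properties.

**Lemma 3.** *Every solution satisfies $E(\Psi(t))\le E(\Psi(0))$ and $P(\Psi(t))=P(\Psi(0))$ for all $t$. Moreover $\Psi-\Psi(0)\in C([0,T);L^2(\Omega))$.*

*Proof.* The energy inequality follows from (C3) and lower semicontinuity.

On the support of $F$ we have $|W'(\rho^2)|\le C|w(\rho)|$. So (C1) and (C3) bound the time derivative of $\int\zeta F(\Psi)$, for $\zeta=\zeta(x,y)$, by $C(\|\zeta\|_{H^1}+\|\zeta\|_{L^\infty})$. Hence $F(\Psi(t))-F(\Psi(s))$ is $O(|t-s|)$ in $H^{-d}$. Its gradient is bounded in $L^2$, so splitting into low and high frequencies shows that it tends to zero in $L^2$ as $t\to s$.

Apply this to the components of $F_\ell(z)=b_\ell(|z|)z$, where $b_\ell$ is a cutoff equal to one on $[\ell,1/\ell]$. Since $W(\rho^2)\ge w_0^2(1-\rho^2)^2$, we have $\|F_\ell(\Psi)-\Psi\|\le C\ell$ for $\ell<1/2$. Letting $\ell\to0$ proves the continuity claim.

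Finally, $|\Pi(\rho^2)|\le C(|w(\rho)|+w(\rho)^2)$. Testing the momentum law with $\chi_R$ shows that the continuous function $t\mapsto\int\chi_RJ_1$ has derivative $O(R^{-1/2})$. By Eqs. (3) and (4), $P$ is constant. ∎

## 3. Stability analysis

We measure the distance to the orbit of the soliton by

$$D_\alpha(\Psi)=\inf_{a,\vartheta\in\mathbb R}\mathsf d\big(\Psi(\cdot+a,\cdot),e^{i\vartheta}\Phi_\alpha\big).$$

**Theorem 2.** *Let $\delta<1$, $n\ge1$, $d\ge1$, and let the transverse periods be arbitrary.*

*(A) Suppose that $|\alpha|>k\pi$, or that $|\alpha|=k\pi$ and $d=1$. For every $\varepsilon>0$ there is $\varepsilon'>0$ such that every solution with $\mathsf d(\Psi(0),\Phi_\alpha)<\varepsilon'$ satisfies $D_\alpha(\Psi(t))<\varepsilon$ for all $t$. If $|\alpha|>k\pi$, then also*

$$\inf_x|\Psi(t)|\le C\big(E(\Psi(0))-E_0\big)\quad(d=1),\qquad\|\nabla_y\Psi(t)\|^2\le\frac2{k^2}\big(E(\Psi(0))-E_0\big)\quad(d\ge2).\tag{5}$$

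*(B) Suppose that $|\alpha|<k\pi$. For every $t_0>0$ there are $t_1\in(0,t_0)$, $\varepsilon>0$ and smooth global solutions $\Psi_j$, without zeros and independent of $y$, such that $\mathsf d(\Psi_j(0),\Phi_\alpha)\to0$ but $D_{\alpha'}(\Psi_j(t_1))\ge\varepsilon$ for all $j$ and all $\alpha'$.*

For the tanh soliton, $\alpha=\pi$, this gives stability in every dimension when $0<\delta<1$, and instability when $\delta<0$. We call the two cases of the theorem Scenarios A and B, and first prove the inequalities on which Scenario A rests.

### 3.1. An energy inequality on the line

Minimizing the energy at fixed $\inf|u|$ is an idea used in Refs. [1,4,13]. For Eq. (1) it yields a global bound, which is linear in $\inf|u|$ above the threshold.

**Proposition 1.** *Let $u(x)$ have finite energy $e$ and momentum $p$, and let $m=\min\{1,\inf|u|\}$. Then*

$$e\ge E_0-4kw_0m,\tag{6}$$

$$e\ge E_0+2\sigma(m)\big([p]-k\pi\big)+\tfrac43kw_0m^3 .\tag{7}$$

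*If $m=0$ and $e=E_0$, then $u$ is a black soliton, up to translation and phase.*

*Proof.* If $m<1$, the modulus $\rho$ goes from $1$ down to $m$ and back. So for any continuous $V\ge0$ on $[m,\infty)$,

$$\int k^2\rho'^2+V(\rho)\,dx\ge4k\int_m^1\sqrt{V(r)}\,dr,\tag{8}$$

and this is trivial if $m=1$. Taking $V=w^2$ and using $w\le w_0$ gives Eq. (6), and hence Eq. (7) for $m=0$. If $u(a)=0$, completing the square gives

$$e-E_0=\int\big(k\rho'-\operatorname{sgn}(x-a)\,w(\rho)\big)^2+J^2/\rho^2\,dx .$$

This vanishes only if $\rho=|\phi(\cdot-a)|$ and the phase is constant on each side of $a$.

Now let $m>0$ and $c=\sigma(m)$, and write $u=\rho e^{i\theta}$. Then

$$\rho^2\theta'^2\ge2c\,|(1-\rho^2)\theta'|-c^2(1-\rho^2)^2/\rho^2 .$$

Since $(1-\rho^2)/\rho=w(\rho)/\sigma(\rho)$ and $\sigma(\rho)\ge c$, we may apply Eq. (8) with $V=w^2(1-c^2/\sigma^2)$. This gives

$$e\ge2c[p]+4k\int_m^1w\sqrt{1-c^2/\sigma^2}\,dr=E_0+2c[p]-4k\int_0^1w\,G(\sigma/c)\,dr .$$

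Here $G(s)=1$ for $s\le1$ and $G(s)=1-\sqrt{1-s^{-2}}$ for $s>1$. The substitution $s=\sec\varphi$ shows that $\int_0^\infty G\,ds=\pi/2$.

Because $h$ is nondecreasing, $\sigma'\ge\sqrt{h(r^2)}\ge w_0$, and so $w\le(1-r^2)\sigma'$ on $[0,1]$. Therefore

$$\int_0^1w\,G(\sigma/c)\,dr\le\int_0^1\sigma'\,G(\sigma/c)\,dr-\int_0^mr^2\sigma'\,dr\le\frac{\pi c}2-\frac{w_0m^3}3 .$$

This proves Eq. (7). ∎

Thus the least energy at momentum $p$ equals $E_0$ whenever $[p]\ge k\pi$. For the NLS equation this set of momenta is a single point. For $\delta>0$ it is an interval.

### 3.2. Transverse perturbations

As in Ref. [7], we slice $\Psi$ along lines of constant $y$. A slice can have energy below $E_0$ only if its momentum leaves the above interval. We show that the measure of such slices is superlinearly small, which is why no restriction on the periods is needed. Put

$$M(\Psi)=\inf_x\|\Psi(x,\cdot)\|_{L^2(\mathbb T)} .$$

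We will use the elementary bound

$$\sup_x\|v(x,\cdot)\|^2_{L^2(\mathbb T)}\le2\|v\|\,\|v_x\|,\qquad v\in H^1(\Omega).\tag{9}$$

**Proposition 2.** *Let $d\ge2$ and $|\alpha|>k\pi$. There are $\varepsilon_0,C_0>0$ such that, if $[P(\Psi)-\alpha]$, $E(\Psi)-E_0$ and $M(\Psi)$ are all at most $\varepsilon_0$, then*

$$k^2\|\nabla_y\Psi\|^2\le2\big(E(\Psi)-E_0\big),\qquad M(\Psi)\le C_0\big(E(\Psi)-E_0\big)^{1/4}.$$

*Proof.* Note that $k<1$. Let $e(y)$, $p(y)$ and $m(y)$ be the quantities of Proposition 1 for the slice $\Psi(\cdot,y)$, which has finite energy for almost every $y$. Set

$$Z=\int_{\mathbb T}(e-E_0)_+dy+\int_\Omega\sum_{a\ge2}Q_{aa}.$$

Then $Z\ge k^2\|\nabla_y\Psi\|^2$ and

$$E(\Psi)-E_0=Z-\int_{\mathbb T}(E_0-e)_+dy .\tag{10}$$

Since $\int m\,dy\le M(\Psi)$, Eqs. (6) and (10) give $Z\le(1+4kw_0)\varepsilon_0$.

*Oscillation of the slice momentum.* With $v=\Psi-U$, define

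$$f(y)=\int\langle iv,2U'+v_x\rangle\,dx$$

and let $\bar f$ be its mean. Then $p(y)-P(\Psi)=\bar f-f(y)$ modulo $2\pi$. For smooth $v$, integration by parts in $x$ gives

$$\nabla f=2\int\langle i\nabla_y\Psi,\Psi_x\rangle\,dx .$$

By density this holds in $L^1(\mathbb T)$ for all $v\in H^1(\Omega)$. Writing $\tau(y)=\|\nabla_y\Psi(\cdot,y)\|_{L^2(\mathbb R)}$, we obtain

$$|\nabla f|\le\frac2k\sqrt{E_0}\,\tau+\frac2k\sqrt{(e-E_0)_+}\;\tau .$$

The first term is $O(Z^{1/2})$ in $L^2(\mathbb T)$, and the second is $O(Z)$ in $L^1(\mathbb T)$.

Now $f-\bar f=K*\nabla f$, where $K$ is the gradient of the Green function of $\mathbb T$. Since $|K(y)|\le C|y|^{2-d}$, the kernel lies in $L^\nu$ for $\nu=d/(d-1)>1$. By Young's inequality, convolution with $|K|$ maps $L^2$ to $L^{2\nu}$ and $L^1$ to $L^\nu$. Hence

$$|f-\bar f|\le f_1+f_2,\qquad\|f_1\|_{L^{2\nu}}\le CZ^{1/2},\qquad\|f_2\|_{L^\nu}\le CZ .$$

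Let $\kappa=(|\alpha|-k\pi)/3$ and $S=\{y:|f-\bar f|>\kappa\}$. Chebyshev's inequality gives

$$|S|\le CZ^\nu .\tag{11}$$

*The energy bound.* Take $\varepsilon_0\le\kappa$. For $y\notin S$ we have $[p(y)]\ge k\pi+\kappa$, so Eq. (7) gives

$$e(y)-E_0\ge2w_0\kappa\,m(y)\ge0 .\tag{12}$$

Equations (10) and (11) now yield $E(\Psi)-E_0\ge Z-CE_0Z^\nu$. If $\varepsilon_0$ is small, this is at least $Z/2$, which proves the first claim.

*The bound on $M$.* We may assume $|S|<1/2$. By Markov's inequality there is $y_0\notin S$ with

$$e(y_0)-E_0\le4Z,\qquad\|\Psi(\cdot,y_0)-U\|\le2\|\Psi-U\|\le CZ^{1/2}.$$

By Eq. (12), $\inf_x|\Psi(x,y_0)|\le CZ$. Applying Eq. (9) to $\Psi-\Psi(\cdot,y_0)$ gives $M(\Psi)\le CZ+CZ^{1/4}$, and the second claim follows. ∎

## 4. Scenario A: stable solitons for $|\alpha|\ge k\pi$

In this scenario $0\le\delta<1$.

**Lemma 4.** *If $\limsup E(\Psi_j)\le E_0$, $M(\Psi_j)\to0$ and $P(\Psi_j)\to\alpha$, then $D_\alpha(\Psi_j)\to0$.*

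*Proof.* It suffices to prove this along a subsequence of any subsequence. Translate so that $\|\Psi_j(0,\cdot)\|_{L^2(\mathbb T)}\to0$, and extract a limit $\Psi$, weakly in $H^1_{\rm loc}$ and almost everywhere. Then $E(\Psi)\le E_0$, and $\Psi$ has zero trace on $x=0$.

By Proposition 1, almost every slice of $\Psi$ has energy at least $E_0$. Hence $\nabla_y\Psi=0$ and $\Psi=e^{i\vartheta}\Phi_{\alpha'}$ for some $\vartheta$ and $\alpha'$. In particular $E(\Psi_j)\to E(\Psi)$.

In the decomposition

$$E=k^2\|\nabla\Psi\|^2+\delta\int|J|^2/\rho^2+\|w(\rho)\|^2,$$

each term is lower semicontinuous, by Lemma 2 and Fatou's lemma. So each term converges. Weak convergence together with convergence of norms gives $\mathsf d(\Psi_j,\Psi)\to0$. Lemma 1 then shows that $\alpha'=\alpha$. ∎

*Proof of Theorem 2(A).* By Lemmas 1 and 3, the quantities $(E(\Psi(t))-E_0)_+$ and $[P(\Psi(t))-\alpha]$ tend to zero with $\varepsilon'$, uniformly in $t$. By Lemma 4, it remains to show the same for $M(\Psi(t))$.

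Let $d=1$. Since $[P]\ge k\pi-[P-\alpha]$, Eq. (7) gives

$$\tfrac43kw_0\,m(t)^3\le E(\Psi(0))-E_0+2\sigma(1)\,[P(\Psi(0))-\alpha].$$

So $M(\Psi(t))=m(t)$ is uniformly small. If $|\alpha|>k\pi$, then $[P]-k\pi$ is bounded below by a positive constant, and Eq. (7) gives the first bound in Eq. (5).

Let $d\ge2$. By Lemma 3 and Eq. (9), $M(\Psi(t))$ is continuous in $t$. By the trace inequality, $M(\Psi(0))\le C\varepsilon'$. Take $\varepsilon'$ so small that the hypotheses of Proposition 2 hold strictly at $t=0$ and $C_0(E(\Psi(0))-E_0)^{1/4}<\varepsilon_0$. As long as $M(\Psi(t))\le\varepsilon_0$, that proposition gives

$$M(\Psi(t))\le C_0\big(E(\Psi(0))-E_0\big)^{1/4}<\varepsilon_0 .$$

By continuity this holds for all $t$. The second bound in Eq. (5) also follows from Proposition 2. ∎

## 5. Scenario B: unstable solitons for $|\alpha|<k\pi$

We use the Cauchy theory of Eq. (2) on the line [18,19]. For each $u_0$ of finite energy there is a unique global solution with $u-u_0\in C(\mathbb R;H^1)$. It depends continuously on $H^1$ perturbations of $u_0$, and it is smooth if $u_0'$ lies in every $H^s$. It conserves

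$$\mathcal E(u)=\int k^2|u'|^2+W(|u|^2)\,dx,$$

which equals $E(\Psi)$ under the Madelung transformation.

For $\beta\in\mathbb R$ let $v_\beta=|\phi|\,e^{i\beta\operatorname{sgn}(x)/2}$. Then $\mathcal E(v_\beta)=E_0$ and

$$k^2v_\beta''-W'(|v_\beta|^2)v_\beta=2kw_0\cos(\beta/2)\,\mathfrak D,\tag{13}$$

where $\mathfrak D$ is the Dirac mass at the origin.

**Lemma 5.** *Let $\cos(\beta/2)\ne0$, and let $v$ solve Eq. (2) with $v(0)=v_\beta$. For every $t_0>0$ there is $t_1\in(0,t_0)$ with*

$$\inf_a\big\|w(|v(t_1)|)-w(|\phi(\cdot-a)|)\big\|>0 .$$

*Proof.* The norm stays away from zero as $|a|\to\infty$. So if the claim fails, $|v(t)|=|\phi(\cdot-a(t))|$ on $(0,t_0)$. Since $\mathcal E(v(t))=E_0$, the current of $v$ vanishes. The continuity equation then gives $|v(t)|=|\phi|$. The phase is constant on each half-line, and $v(t)-v_\beta\in L^2$ forces $v(t)=v_\beta$. By Eq. (13), however, $v_\beta$ is not a stationary solution. ∎

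*Proof of Theorem 2(B).* Let $\beta=\alpha/k\in(-\pi,\pi)$, and take $\psi\in C_c^\infty(\mathbb R)$ with $\psi\ge0$ and $\psi(0)=1$. By Eq. (13),

$$\frac{d}{ds}\mathcal E(v_\beta+s\psi)\Big|_{s=0}=-4kw_0\cos(\beta/2)<0 .$$

For small $s>0$, the function $v_\beta+s\psi$ therefore has energy below $E_0$ and positive real part. Mollifying, we obtain smooth data $u_j(0)$ with both properties and with $u_j(0)-v_\beta\to0$ in $H^1$.

By Eq. (8), a function with a zero has $\mathcal E\ge E_0$. So the solutions $u_j=\rho_je^{i\vartheta_j}$ never vanish, and $\Psi_j=\rho_je^{ik\vartheta_j}$ are smooth global solutions of Eq. (1). We fix the branch by $|\vartheta_j(0,\cdot)|<\pi/2$.

The map $z\mapsto|z|e^{ik\arg z}$ is Lipschitz on the closed right half-plane and smooth off the origin. Hence $\Psi_j(0)-\Phi_\alpha\to0$ in $H^1$. On the other hand,

$$w(|\Psi_j(t_1)|)=w(|u_j(t_1)|)\to w(|v(t_1)|)\quad\text{in }L^2 .$$

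Lemma 5 completes the proof, after finitely many $j$ are discarded. ∎

The same lemma shows why Scenario A cannot be treated within the Madelung transformation.

**Corollary.** *Let $d=1$ and $0<\delta<1$, and suppose that $1/k$ is not an odd integer. The smooth solution of Eq. (1) with datum $i\phi+\psi/j$, obtained from Eq. (2), develops a zero at a time that tends to $0$ as $j\to\infty$.*

*Proof.* The transformed data converge to $v_{\pi/k}$ in the $H^1$ distance, and $\cos(\pi/(2k))\ne0$. Suppose that infinitely many of the solutions have no zero on $[0,t_0]$. Then Theorem 2(A) gives $D_\pi(\Psi_j(t_1))\to0$ along this subsequence, contradicting Lemma 5. ∎

## 6. Conclusions

We have determined the nonlinear stability of all black solitons of the one-dimensional RNLS equation with $\delta<1$ and a defocusing integer power. The threshold $|\alpha|=\pi\sqrt{1-\delta}$ does not depend on the power. This proves the stability observed numerically in Ref. [12] and shows that it fails for $\delta<0$. Above the threshold, the de Broglie potential also stabilizes the planar soliton for all transverse periods, without any external potential. The size of the admissible perturbations depends on the parameters and on the periods.

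Several questions remain. We have not proved that the weak solutions are unique, although Theorem 2(A) applies to all of them. We have not shown that the defect in (C2) vanishes, or that the one in (C1) does when $d\ge2$. The borderline $|\alpha|=k\pi$ for $d\ge2$ and the regime $\delta\ge1$ are not treated. Asymptotic stability and the stability of vortices are natural next problems.

## Appendix. Proof of Theorem 1

We combine a small damping, as used for the Landau–Lifshitz equation [20], with the monotonicity method [21].

**Step 1: the approximate problem.** Let $q=d+1$ and $\Omega_j=(-j,j)\times\mathbb T$. Fix a smooth $g$ on $[0,\infty)$ that is constant near $0$, equals $r$ for $r\ge1$, and has $0\le g'\le1$. Put $g_\eta(z)=\eta\,g(|z|/\eta)$ and

$$L(z,\xi)=|\xi|^2-\delta\sum_a\langle g_\eta'(z),\xi_a\rangle^2+\lambda|\xi|^q+W(|z|^2),$$

with $\lambda=0$ if $d=1$ and $\lambda>0$ otherwise. The quadratic part is comparable to $|\xi|^2$ uniformly in $\eta$, and equals $\operatorname{tr}Q$ for $|z|\ge\eta$.

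Choose a smooth $\Psi_0^j$ within $1/j$ of $\Psi_0$ in $L^2(\Omega_j)$, with energy on $\Omega_j$ at most $E(\Psi_0)+1/j$. Then take $\eta,\lambda\le1/j$ so small that $\int_{\Omega_j}L(\Psi_0^j,\nabla\Psi_0^j)\le E(\Psi_0)+2/j$. With $\epsilon=1/j$, we solve

$$2\int\langle(i-\epsilon)\Psi_t,\varphi\rangle=\int\langle L_\xi,\nabla\varphi\rangle+\langle L_z,\varphi\rangle\qquad\text{for all }\varphi\in V:=W^{1,q}(\Omega_j).\tag{14}$$

Use Galerkin's method with increasing complex subspaces $V_N$ of smooth functions, containing $\Psi_0^j$ and with dense union. Testing with the time derivative gives

$$\int_{\Omega_j}L(t)+2\epsilon\int_0^t\|\Psi_t\|^2\le E(\Psi_0)+2/j .\tag{15}$$

The Galerkin solutions $\Psi_N$ are therefore global. Since $V$ embeds compactly in $C(\overline\Omega_j)$, a subsequence converges uniformly on bounded time intervals to some $\Psi$.

Choose $\varphi_N\in L^q(0,T;V_N)$ converging to $\Psi$ in $L^q(0,T;V)$, and test with $\Psi_N-\varphi_N$. This test function tends to zero in $L^q_tL^\infty$, while $\partial_t\Psi_N$ is bounded in $L^2_tL^2$ and $L_z$ in $L^\infty_tL^1$. It follows that

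$$\iint\big\langle L_\xi(\Psi_N,\nabla\Psi_N)-L_\xi(\Psi_N,\nabla\Psi),\,\nabla(\Psi_N-\Psi)\big\rangle\to0 .$$

By uniform monotonicity, $\nabla\Psi_N\to\nabla\Psi$ in $L^q$. So $\Psi$ satisfies Eq. (14) for almost every $t$, and Eq. (15) for every $t$.

**Step 2: inner variations.** For almost every $t$ we have $\nabla\Psi\in L^3$. For $d\ge2$ this holds because $q\ge3$. For $d=1$, Eq. (14) gives $\partial_xL_\xi\in L^1$, so $\Psi_x$ is bounded and then $\Psi\in H^2$.

Let $\Psi^s$ be the translate of $\Psi$ by $s$ in direction $a$, and let $0\le\chi\in C_c^\infty(\Omega_j)$. Test Eq. (14) with $\chi(\Psi^s-\Psi)$. By convexity in $\xi$,

$$\langle L_\xi,\nabla(\Psi^s-\Psi)\rangle\le\big[L(\Psi^s,\nabla\Psi^s)-L(\Psi,\nabla\Psi)\big]-\big[L(\Psi^s,\nabla\Psi^s)-L(\Psi,\nabla\Psi^s)\big].$$

Because $\nabla\Psi\in L^3$, the last bracket divided by $s$ converges in $L^1_{\rm loc}$ to $\langle L_z,\partial_a\Psi\rangle$. Dividing by $s$ and letting $s\to0$ from each side gives two opposite inequalities. Hence

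$$2\int\chi\langle(i-\epsilon)\Psi_t,\partial_a\Psi\rangle=\int\sum_b\langle L_{\xi_b},\partial_a\Psi\rangle\,\partial_b\chi-L\,\partial_a\chi .\tag{16}$$

By linearity this holds for all test functions $\chi$.

**Step 3: the limit $j\to\infty$.** Call the solution of Step 1 $\Psi^j$. By Eq. (15), $\epsilon\Psi^j_t\to0$ in $L^2$. Interpolation between $L^2$ and $W^{1,q}$ gives $\lambda^{1/q}\Psi^j\to0$ in $L^\infty_tL^q_{\rm loc}$. Therefore

$$\lambda|\nabla\Psi^j|^{q-1}(1+|\Psi^j|)\to0\quad\text{in }L^\infty_tL^1_{\rm loc}.\tag{17}$$

Testing Eq. (14) with $i\zeta F'(\Psi^j)$ bounds $\partial_tF(\Psi^j)$ locally in $L^2_tH^{-N}$ for large $N$. The truncation argument of Lemma 3, localized in space, gives equicontinuity in $L^2_{\rm loc}$. So a subsequence converges in $C([0,T];L^2_{\rm loc})$, for every $T$, to some $\Psi$ with $\Psi(0)=\Psi_0$.

Along a further subsequence, $L(\Psi^j,\nabla\Psi^j)$ converges weakly as a measure to $\operatorname{tr}Q+W(\rho^2)+\mu$. Lemma 2 and Fatou's lemma give $\mu\ge0$, and Eq. (15) gives (C3).

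Testing Eq. (14) with $i\zeta\Psi^j$, and using the phase invariance of $L$ and Eq. (17), gives the continuity equation in the limit. For the momentum we start from

$$\frac d{dt}\int\chi J_a=\int\big\langle i\Psi^j_t,\;2\chi\,\partial_a\Psi^j+\Psi^j\partial_a\chi\big\rangle .$$

Apply Eq. (16) to the first term and Eq. (14) to the second. Up to errors that vanish as distributions in $t$, the right side equals

$$\int\sum_b\Sigma_{ab}\,\partial_b\chi+\frac{k^2}2\nabla|\Psi^j|^2\cdot\nabla\partial_a\chi,$$

$$\Sigma_{ab}=\langle L_{\xi_b},\partial_a\Psi^j\rangle+I_{ab}\Big(\tfrac12\langle L_\xi,\nabla\Psi^j\rangle+\tfrac12\langle L_z,\Psi^j\rangle-L\Big),$$

where $I$ is the identity matrix. The tensor $\Sigma$ is the sum of three parts: the pressure $\Pi I$, a term $O(\lambda|\nabla\Psi^j|^q)$, and a quadratic form in $\nabla\Psi^j$. This form equals $2Q$ where $|\Psi^j|\ge\eta$, and its coefficients are bounded because $|z||D^2g_\eta|\le C$.

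For large $C$, each of the three corresponding parts of $C(1+L)\pm\Sigma_{ab}$ is nonnegative. By Lemma 2 and Fatou's lemma, the weak limit of $\Sigma$ differs from $2Q+\Pi I$ by a measure bounded by $C\mu$. This proves (C2).

In the identity obtained from $i\zeta F'(\Psi^j)$, the terms linear in $\nabla\Psi^j$ converge weakly and the potential term converges strongly. Apart from terms covered by Eq. (17), what remains is a bounded quadratic form in $\nabla\Psi^j$ plus $O(\lambda|\nabla\Psi^j|^q)$. The same argument gives (C1).

**Step 4: one dimension.** For $d=1$, the $H^1$ bound makes the convergence $\Psi^j\to\Psi$ locally uniform. Take a closed space-time rectangle on which $\Psi\ne0$. There $|\Psi^j|>\eta$ for large $j$, and $\Psi^j(t)\in H^2$ for almost every $t$. So the Madelung transformation applies pointwise, and the transformed function $u^j$ solves Eq. (2) up to an error $O(\epsilon|\Psi_t^j|)$, which tends to zero in $L^2$.

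Equation (2) is semilinear, so the limit $u$ solves it in distributions. Locally $u\in L^\infty_tH^1$ and $u_t\in L^\infty_tH^{-1}$, so the chain rule applies to smooth functions of $u$. Transforming back gives (C1) with zero right side on the rectangle. Since $F(\Psi)$ and $F'(\Psi)$ vanish near the zeros of $\Psi$, a partition of unity completes the proof. ∎
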